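# One timeline for five retroactive lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Henzinger and Wu proved that, under the OMv conjecture, five fully retroactive graph problems need almost linear time per operation. The problems are connectivity, minimum spanning forest, maximal matching, maximum density and incremental maximum degree. We prove the whole theorem with one construction on disjoint two-edge paths. Each problem then takes only a short observation, and no auxiliary result is used.

For the first four problems, the same construction shows that queries stay hard even when any polynomial update time is allowed. We also prove their matching upper bounds without rebuilding a time tree.

## 1. Introduction

### Definitions

A *timeline* is a sequence of $T$ updates, each an edge insertion or deletion, at distinct times. It acts on an initially empty graph with $n$ vertices. Let $G_t$ be the graph produced by the updates up to time $t$.

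A *fully retroactive* data structure [4] supports two *operations*: create an update at any time, and cancel an existing update. Operations must be legal; for example, only a present edge may be deleted. The structure answers *queries* about $G_t$ for any $t$. In the *incremental* setting the timeline contains only insertions, which may still be cancelled.

The queries are:

- **Connectivity:** are two given vertices connected?
- **Minimum spanning forest (MSF):** what is the size of an MSF?
- **Maximal matching:** what is the size of some maximal matching?
- **Maximum density:** what is $\max_{S\ne\emptyset}|E(S)|/|S|$?
- **Maximum degree:** what is the largest degree?

Size queries for forests and matchings are the convention of [9].

In the *OMv problem* we receive a Boolean $n\times n$ matrix $M$ and then $n$ Boolean vectors $v$. We must output each Boolean product $Mv$ before seeing the next vector. The *OMv conjecture* [8] says that for no constant $\varepsilon>0$ can this be done in total time $O(n^{3-\varepsilon})$ with error probability at most $1/3$.

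### The theorem

**Theorem 1** (Henzinger and Wu [9, Theorem 1]). *Assume the OMv conjecture and let $\varepsilon>0$. None of the following problems has a data structure with $O(n^{1-\varepsilon})$ time per operation and query:*

- *fully retroactive connectivity, MSF, maximal matching and maximum density;*
- *incremental fully retroactive maximum degree.*

*This holds for amortized time, on simple unweighted graphs, with $T=O(n^2)$.*

### Previous work

Chen et al. [2, Theorem 1.5] used the following scheme for a $(\min,+)$ problem on lists. Lay the rows of the matrix along the timeline, write each vector retroactively at the beginning, and make one query per row.

Henzinger and Wu [9] applied this scheme to graphs, with a reduction for each problem. Theirs is the only proof of Theorem 1 that I know. Their proceedings paper gives the connectivity reduction, which uses two stars with common leaves, and defers the other four reductions to a full version.

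The two-star graph does not serve for all five problems. Its matchings have at most two edges, its degrees are dominated by the two centres, and its timeline needs deletions.

### What is new

1. **One reduction for all of Theorem 1** (Section 2). It is about as long as the proof in [9] of the connectivity case alone. Two choices make this possible.
   - Each coordinate gets its own two-edge path, so coordinates do not interact.
   - Each row is part of a perfect matching. A row can therefore be retired either by deleting it or by *completing* the matching, and completing needs no deletions.
2. **A stronger lower bound** for the four non-incremental problems, which allows any polynomial time per operation (Section 3).
3. **A short proof of the matching upper bounds** [9, Theorem 3], without the scapegoat tree or its rebuilding analysis (Section 4).

The proof of Theorem 1 does not depend on Sections 3 and 4.

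The row-by-row scheme is that of [2, 9], and contracting the two fixed paths in our connectivity case gives the graph of [9]. Thresholds that grow with the round number are familiar from partially dynamic lower bounds [3, 8]. I have not seen the four deferred reductions of [9], so I claim no priority for any individual gadget. The simplification is that one construction replaces all five reductions.

## 2. Proof of Theorem 1

We may assume $\varepsilon<1$. We use the supposed data structure to solve OMv. Let $X_i\subseteq[n]$ be the support of row $i$ of $M$, and let $Y$ be the support of the current vector. For each $i$ we must decide whether $X_i\cap Y\neq\emptyset$.

Take $3n$ vertices $a_j,b_j,c_j$ for $j\in[n]$, with subscripts read modulo $n$. The sets
$$P_i=\{\,b_jc_{i+j}: j\in[n]\,\},\qquad i\in[n],$$
are pairwise disjoint perfect matchings between the $b$'s and the $c$'s. Let $H$ be a fixed set of edges, empty except in cases 3 and 4 below.

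**The matrix.** Create the following updates in order, at times $1,2,3,\dots$. First insert $H$. Then, for $i=1,\dots,n$:

- insert $b_jc_{i+j}$ for every $j\in X_i$;
- skip one time step, and call it $t_i$;
- delete the edges just inserted or, for the incremental problem, insert the rest of $P_i$ instead.

**A vector.** For each $j\in Y$, create an insertion of $a_jb_j$ at time $-j$. Query at times $t_1,\dots,t_n$. Then cancel these insertions.

**What a query sees.** The graph at time $t_i$ consists of a *background* and parts of the $n$ vertex-disjoint paths
$$a_j\ \overset{j\in Y}{\text{————}}\ b_j\ \overset{j\in X_i}{\text{————}}\ c_{i+j},$$
where each edge is present exactly when its label holds. The background is $H$ or, for the incremental problem, $P_1\cup\dots\cup P_{i-1}$.

Exactly $k=|X_i\cup Y|$ of these paths have at least one edge. Call a path *full* if it has both. Then
$$X_i\cap Y\ne\emptyset\iff\text{some path is full}\iff k<|X_i|+|Y|.$$
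We know $|X_i|$ and $|Y|$. So it suffices that the query either reveals $k$ or detects a full path.

1. **Maximal matching.** Every maximal matching takes exactly one edge from each nonempty path, so it has size $k$.

2. **Maximum density.** A full path has density $2/3$. If there is none, the graph is a matching and its maximum density is at most $1/2$.

3. **Connectivity.** Let $H$ consist of the two paths $a_1\cdots a_n$ and $c_1\cdots c_n$. Only a full path can join them, so $a_1$ and $c_1$ are connected exactly when one exists.

4. **MSF.** Let $H$ be the single path $a_1\cdots a_nc_1\cdots c_n$. Exactly $k$ of the $b$'s are attached to it and the others are isolated, so every spanning forest has $2n-1+k$ edges.

5. **Incremental maximum degree.** The background contributes $i-1$ to the degree of every $b$ and every $c$, and nothing to the $a$'s. So the middle vertex of a full path has degree $i+1$, and all other vertices have degree at most $i$.

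All operations are legal, and in case 5 no deletion is created. Over all $n$ vectors we make $O(n^2)$ operations and queries on $3n$ vertices, and do $O(n^2)$ other work. This solves OMv in time $O(n^{3-\varepsilon})$, contradicting the conjecture. ∎

### Remarks

- **Dependence on $T$.** Since $T=O(n^2)$, time $O(T^{1/2-\varepsilon})$ per operation and query is also excluded.
- **Approximation.** Case 2 excludes approximating the maximum density within any factor below $4/3$.
- **Randomization.** The operations do not depend on the answers. If each answer is wrong with probability at most $1/3$, run $O(\log n)$ independent copies and take the majority for each decoded bit.
- **Perfect matching.** This further lower bound of [9] also follows. Replace $c_{i+j}$ by $c_j$, as the shift matters only in case 5. Encode the complements of $X_i$ and $Y$, and add a vertex $d_j$ permanently adjacent to $a_j$ and $c_j$. The four vertices with index $j$ have a perfect matching exactly when $b_j$ is not isolated. So the graph has one exactly when $X_i\cap Y=\emptyset$.

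## 3. Polynomial update time does not help

**Theorem 2.** *Assume the OMv conjecture, and fix $c\ge0$ and $0<\varepsilon<1$. No fully retroactive structure for connectivity, MSF, maximal matching or maximum density achieves all of the following on all timelines of polynomial length:*

- *initialization time $O(n^c)$;*
- *amortized operation time $O(n^cT^{1-\varepsilon})$, where $T$ is the maximum length of the timeline;*
- *amortized query time $O(n^{1-\varepsilon})$.*

*Proof.* Cases 1–4 never use that the $P_i$ are disjoint, because each row is deleted before the next is inserted. They therefore work for a matrix with $n$ columns and any number of rows.

Given an OMv instance of dimension $N$, put $\delta=\varepsilon/(c+2)$ and $n=\lceil N^\delta\rceil$. Split the columns into $O(N/n)$ blocks of width $n$, padding with zeros. Run the reduction on each block with its own data structure. The product $Mv$ is the coordinatewise OR of the block products.

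Each block has $T=O(Nn)$. Over all $N$ vectors it receives $O(Nn)$ operations and $N^2$ queries. The total time, including initialization and the ORs, is
$$O\!\left(\frac Nn\Bigl(Nn\cdot n^c(Nn)^{1-\varepsilon}+N^2n^{1-\varepsilon}\Bigr)\right)
=O\bigl(N^{3-\varepsilon}n^{c+1}+N^3n^{-\varepsilon}\bigr)
=O\bigl(N^{3-\delta}+N^{3-\delta\varepsilon}\bigr).$$
This contradicts the conjecture. ∎

Theorem 2 cannot include incremental maximum degree on simple graphs. There $T\le n^2$, so one can recompute all answers after each operation in polynomial time and answer queries by binary search.

## 4. The matching upper bounds, without rebuilding

We use the word-RAM assumptions of [9, Section 2]. Words have $O(\log n)$ bits, $T$ is polynomial in $n$, and times and weights occupy $O(1)$ words. As there, we identify $O(\log T)$ with $O(\log n)$.

We read times as integers in $[0,2^w)$ with $w=O(\log n)$. Fixed-point and floating-point numbers have such order-preserving encodings. Our MSF structure uses the bits of the times, whereas the tree of [9] only compares times.

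**Theorem 3** ([9, Theorem 3]). *Weighted maximum degree, connectivity and weighted MSF have deterministic fully retroactive structures with polylogarithmic amortized time per operation and $O(n\log T)$ worst-case time per query.*

We use two standard non-retroactive results.

- An MSF of an initially edgeless $n$-vertex graph can be maintained deterministically under edge insertions and deletions in $O(\log^4 n)$ amortized time per update [10].
- An MSF of a graph with $n$ vertices and $m$ edges can be computed in $O(m+n\log n)$ time [7].

Storing edges in a segment tree [1] over time is as in [4, 9]. Replacing edge sets by their forests is sparsification [6]. The difference from [9] is that our intervals never change, and that degrees need only prefix sums.

*Proof.* Each inserted edge has a *lifespan* $[s,s')$, from its insertion to its deletion, with $s'=2^w$ if it is never deleted. An operation adds or removes $O(1)$ lifespans. We find them in $O(\log T)$ time in a search tree that holds the updates ordered by edge and then by time.

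**Maximum degree.** Give each vertex a balanced search tree keyed by time, with subtree sums. For an edge of weight $x$ and lifespan $[s,s')$, store $+x$ at $s$ and $-x$ at $s'$ in the trees of both endpoints. The degree of a vertex at time $t$ is then a prefix sum. An operation costs $O(\log T)$, and a query computes all $n$ degrees in $O(n\log T)$ time.

**MSF and connectivity.** Break ties between weights in a fixed way. A *dyadic interval* is an interval $[p2^q,(p+1)2^q)\subseteq[0,2^w)$ with integers $p,q\ge0$. Every time lies in exactly $w+1$ dyadic intervals. Every lifespan is the disjoint union of its $O(w)$ maximal dyadic subintervals, which we call its *pieces*.

Let $E_I$ be the set of edges whose lifespan has $I$ as a piece. Then
$$E(G_t)=\bigcup_{I\ni t}E_I .$$
Maintain the MSF $F_I$ of each $E_I$ by [10]. An operation causes $O(w)$ updates to these structures.

To answer a query at time $t$, form $\bigcup_{I\ni t}F_I$, which has $O(nw)$ edges. An edge of $E_I\setminus F_I$ is the heaviest on some cycle in $E_I\subseteq E(G_t)$, so it is not in the MSF of $G_t$. Hence the union has the same MSF as $G_t$. Compute it by [7] in $O(n\log n)$ time. It also gives the connected components.

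It remains to avoid initializing a structure for every interval. Keep only the intervals used so far, in a binary trie. Initialize one empty instance of [10] at the start, and let each interval record, in a balanced search tree, only the memory cells it has overwritten. This slows updates by a factor $O(\log n)$, for a total of $O(\log^6 n)$ amortized time per operation. Keep a copy of each $F_I$ in ordinary memory, so that a query reads it in $O(n)$ time. ∎

This construction adds no amortization of its own. Any dynamic MSF algorithm with a worst-case update bound therefore gives a worst-case bound per operation, larger by a factor $O(\log^2 n)$. A randomized MSF algorithm with polylogarithmic worst-case update time was recently given in [5].

## References

1. J. L. Bentley. Algorithms for Klee's rectangle problems. Technical report, Carnegie Mellon University, 1977.
2. L. Chen, E. D. Demaine, Y. Gu, V. Vassilevska Williams, Y. Xu, Y. Yu. Nearly optimal separation between partially and fully retroactive data structures. SWAT 2018. arXiv:1804.06932.
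3. S. Dahlgaard. On the hardness of partially dynamic graph problems and connections to diameter. ICALP 2016. arXiv:1602.06705.
4. E. D. Demaine, J. Iacono, S. Langerman. Retroactive data structures. *ACM Trans. Algorithms* 3(2):13, 2007.
5. S. Meierhans, M. Probst Gutenberg, Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
6. D. Eppstein, Z. Galil, G. F. Italiano, A. Nissenzweig. Sparsification: a technique for speeding up dynamic graph algorithms. *J. ACM* 44(5):669–696, 1997.
7. M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34(3):596–615, 1987.
8. M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015, 21–30.
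9. M. Henzinger, X. Wu. Upper and lower bounds for fully retroactive graph problems. WADS 2021, LNCS 12808, 471–484. arXiv:1910.03332.
10. J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48(4):723–760, 2001.
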